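# Baxter Operators of Periodic Toda Chains and Affine Geometric Crystals

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The $Q$-operator was introduced by Baxter [Ba] in his solution of the eight-vertex model. It is a commuting family of operators, depending on a spectral parameter, which also commutes with the Hamiltonians. Pasquier and Gaudin [PG] found such a family for the periodic Toda chain, in the form of integral operators with an explicit kernel. These operators quantize a Bäcklund transformation and are a basic tool for solving the chain.

There is a periodic Toda chain for every simple Lie algebra $\mathfrak g$. Let $\mathfrak t$ be a real Cartan subalgebra and $\alpha_i$ $(i\in I=\{0,\dots,n\})$ the simple roots of the untwisted affine algebra. The Hamiltonian is

$$H=-\Delta+\sum_{i\in I}|\alpha_i|^2\,t_i(x),\qquad t_i(x)=\kappa_ie^{-\alpha_i(x)},\quad x\in\mathfrak t,\ \kappa_i>0. \tag{1.1}$$

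Etingof [E] obtained its higher Hamiltonians from the center at the critical level [FF]. The problem is to find $Q$-operators for all these chains.

Type $A_n^{(1)}$ is the case of [PG]; see [JKL] for a recent extension. For the other classical series, Gerasimov, Lebedev and Oblezin [GLO1], [GLO2] proposed kernels and checked them against the quadratic Hamiltonian, leaving the higher ones conjectural. Chains with a boundary of type $BC$ are treated by reflection equations in [KS] and [BDK]. All these constructions use coordinates or Lax matrices special to the classical series. As far as we know, no $Q$-operator has been found for $E_6,E_7,E_8,F_4$ or $G_2$.

For the open Toda chain, the eigenfunctions are integrals over the geometric crystals of Berenstein and Kazhdan [BK1], [BK2]; see [R], [La], [C]. Kashiwara, Nakashima and Okado [KNO] discovered how to make geometric crystals for *affine* algebras. They take the cell of a translation $t(\varpi)$ in the affine Weyl group and apply it to an extremal vector of level zero. The cell carries only the classical crystal operators, but its image carries $e_0$ as well. They carried this out for one node in the classical types. All nodes of type $A$ are treated in [F1], and decoration functions for cominuscule nodes are studied in [D].

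The aim of this paper is to construct Baxter operators for all $\mathfrak g$ by integrating over such crystals. For each $r\in\{1,\dots,n\}$, the translation cell gives a manifold $X_{>0}\cong\mathbb R_{>0}^{\ell}$. It comes with a weight map $\gamma$, crystal functions $\varepsilon_i$, a decoration $F$ and a density $\omega$. For $\operatorname{Re}\zeta>0$ we set

$$(Q_r(\zeta)f)(x)=\int_{X_{>0}}\exp\Bigl(-\zeta F-\zeta^{-1}\sum_{i\in I}t_i(x)\varepsilon_i\Bigr)\,f(x+\log\gamma)\,\omega. \tag{1.2}$$

Let $\mathcal A$ be the space of smooth functions on $\mathfrak t$ each of whose derivatives grows at most exponentially.

**Theorem 1.1.** *Let $\mathfrak g$ be any simple Lie algebra. The operators $Q_r(\zeta)$ preserve $\mathcal A$ and have the following properties.*

1. *$Q_r(\zeta)$ has a smooth kernel, holomorphic in $\zeta$ and strictly positive for $\zeta>0$. The kernel and its derivatives are $O(\exp(-Ce^{\nu(|x|+|x'|)}))$ for some $C,\nu>0$. In particular, $Q_r(\zeta)$ is of trace class on $L^2(\mathfrak t)$.*
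2. *$Q_r(\zeta)$ commutes with $H$ and with all higher Hamiltonians.*
3. *$Q_r(\zeta)Q_{r'}(\zeta')=Q_{r'}(\zeta')Q_r(\zeta)$ for all $r,r',\zeta,\zeta'$.*
4. *As $\zeta\to+\infty$, we have pointwise*
$$Q_r(\zeta)f=Z(\zeta)\bigl(f-c(\zeta)\zeta^{-1}Hf+o(\zeta^{-1})\bigr),$$
*where $Z(\zeta)>0$ and $c(\zeta)$ stays between two positive constants.*

For $A_n^{(1)}$ and $r=1$ we recover the kernel of [PG]. We do not treat twisted affine algebras, and we do not prove an analogue of Baxter's difference equation for general $\mathfrak g$.

Let us describe the method. We replace the extremal vector of [KNO] by an extremal point of the affine Grassmannian at $z=L$. In [KNO] the operator $e_0$ is obtained by patching a second cell, case by case. Here we show that $F$ is proper on the positive part of one cell. This part is then a connected component of a real variety on which all the crystal operators are defined, and so they preserve it. Moreover, only one component can be positive. Applied to two points $L,L'$, this uniqueness gives (3).

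Several ingredients come from elsewhere. The variety is an open part of the Hecke correspondence of [HNY], whose minuscule case was related to geometric crystals in [LT]. Our density is an elementary form of the isomorphism of [BD] that defines the Hecke operators of [EFK]. Exchanging two crystals by refactorizing a product of loops is the method of [KOTY] and [F2]. The view of positive parts as connected components goes back to Lusztig [Lu].

The paper is arranged as follows. In §2 and §3 we recall loop groups and the Toda Hamiltonians. In §4 we define the crystals and their densities. In §5 we study the translation cell. Theorem 1.1 is proved in §6, and §7 contains examples.

## 2. Loop groups

In this section we fix notation. For the Bruhat and Birkhoff decompositions we refer to [Ku].

### 2.1. Notation

Let $G$ be the adjoint group of $\mathfrak g$, split over $\mathbb R$, with maximal torus $T$ and opposite maximal unipotent subgroups $N^\pm$. Put $T_{>0}=\exp\mathfrak t$. We fix an invariant inner product on $\mathfrak t$. We write $\varpi_r$ for the fundamental *coweights*, $\rho$ and $\rho^\vee$ for the half sums of positive roots and coroots, $\theta$ for the highest root, and $h,h^\vee$ for the Coxeter and dual Coxeter numbers. We have $\alpha_0=\delta-\theta$ and $\delta=\sum m_i\alpha_i$, where $\delta$ is trivial on $T$.

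Let $\mathcal G=G(\mathbb C[z^{\pm1}])$ and $\mathfrak a=\mathfrak g[z^{\pm1}]$. The Chevalley generators are $e_i,f_i$ $(i\in I)$, with $e_0=f_\theta z$ and $f_0=e_\theta z^{-1}$. Set

$$x_i(s)=\exp(se_i),\qquad y_i(s)=\exp(sf_i),\qquad \bar s_i=x_i(-1)y_i(1)x_i(-1),$$

$$\widehat U^+=\{g\in G(\mathbb C[[z]])\mid g(0)\in N^+\},\qquad \widehat U^-=\{g\in G(\mathbb C[[z^{-1}]])\mid g(\infty)\in N^-\}.$$

Put $\widehat B^\pm=T\widehat U^\pm$, and let $U^\pm,B^\pm$ be the intersections of these groups with $\mathcal G$. Let $\chi_i^\pm:\widehat U^\pm\to\mathbb C$ be the homomorphisms giving the coefficients of $e_i$ and $f_i$.

Let $W$ be the affine Weyl group. An element $\pi$ of length zero in the extended affine Weyl group has a unique real representative in $\mathcal G$ with

$$\pi x_i(s)\pi^{-1}=x_{\pi(i)}(s),\qquad \pi y_i(s)\pi^{-1}=y_{\pi(i)}(s).$$

Indeed, after multiplying a real representative by an element of $T$, we may assume that it sends $\sum e_i$ to $ce_0+\sum_{i\ne0}e_i$. Some invariant polynomial of degree $h$ takes the value $z\prod c_i^{m_i}$ on $\sum c_ie_i$ ([Ko]), so $c=1$. We always use these representatives. For a coweight $\lambda$, let $\pi_\lambda$ be the one in the coset $Wz^\lambda$. Then $\pi_\lambda\pi_\mu=\pi_{\lambda+\mu}$.

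### 2.2. Crystal operators

With $c=1+sa$, we have

$$x_i(s)y_i(a)=y_i(a/c)\alpha_i^\vee(c)x_i(s/c),\qquad y_i(s)x_i(a)=x_i(a/c)\alpha_i^\vee(c)^{-1}y_i(s/c), \tag{2.1}$$

$$y_i(a)=x_i(1/a)\,\bar s_i\,\alpha_i^\vee(a)\,x_i(1/a). \tag{2.2}$$

For $b=u\gamma\in\widehat U^-T$, put $\varepsilon_i(b)=\chi_i^-(u)$ and $\gamma_i(b)=\alpha_i(\gamma)$. If $1+s\varepsilon_i\neq0$, then (2.1) gives $b^{(s)}\in\widehat B^-$ with

$$x_i(s)\,b=b^{(s)}x_i(s'),\qquad s'=\frac{s}{\gamma_i(1+s\varepsilon_i)},\qquad \gamma(b^{(s)})=\alpha_i^\vee(1+s\varepsilon_i)\,\gamma. \tag{2.3}$$

The map $b\mapsto b^{(s)}$ is the geometric crystal operator $e_i^c$ with $c=1+s\varepsilon_i$. For a product we have

$$\varepsilon_i(b_1b_2)=\varepsilon_i(b_1)+\frac{\varepsilon_i(b_2)}{\gamma_i(b_1)},\qquad 1+s\varepsilon_i(b_1b_2)=(1+s\varepsilon_i(b_1))(1+s'\varepsilon_i(b_2)), \tag{2.4}$$

where $s'$ is computed from $b_1$.

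## 3. Toda Hamiltonians

We recall the construction of [E, §2] in the form that we need. From now on we allow $\kappa_i\geq0$, except in Theorem 1.1(1).

Let $\mathcal M$ be the span of the functions on $\widehat U^-(\mathbb R)T_{>0}$ of the form

$$\Phi(ue^x)=P(u)\exp\Bigl(-\sum_i\kappa_i\chi_i^-(u)\Bigr)f(x).$$

Here $P$ is a polynomial in finitely many Taylor coefficients of $u$, and $f\in\mathcal A$. Taking derivatives at $s=0$, define

$$\begin{aligned}
(e_i\Phi)(b)&=\tfrac{d}{ds}\,\Phi(y_i(s)b),\\
(\alpha_i^\vee\Phi)(b)&=\tfrac{d}{ds}\,\Phi(\alpha_i^\vee(e^s)b)-\Phi(b),\\
(f_i\Phi)(b)&=\tfrac{d}{ds}\,\bigl[(1+s\varepsilon_i(b))^{-1}e^{s'}\Phi(b^{(s)})\bigr].
\end{aligned}\tag{3.1}$$

To interpret these formulas, extend $\Phi$ to the big cell of the Kac–Moody group by
$$\Phi(u\hat tu')=\Phi(ut)\,\hat\rho(\hat t)^{-1}\exp\sum_i\chi_i^+(u').$$
Here $t$ is the image of $\hat t$ in $T$, and $\hat\rho(\alpha_i^\vee)=1$ for all $i\in I$. Then (3.1) is the infinitesimal left translation, composed with the anti-involution $e_i\leftrightarrow f_i$. Thus $\mathcal M$ is a module over the affine Lie algebra, of level $-h^\vee$. Each vector is killed by $z^j\mathfrak g$ for large $j$.

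Hence the center $\mathcal Z$ of the completed enveloping algebra at the critical level acts on $\mathcal M$. It preserves the space of solutions of $e_i\Phi=-\kappa_i\Phi$ $(i\in I)$. These solutions are the functions $\Phi_f$ with $P=1$, and we identify this space with $\mathcal A$.

**Definition 3.1.** The *Toda Hamiltonians* are the differential operators by which $\mathcal Z$ acts on $\mathcal A$.

They commute and include $n$ algebraically independent operators ([E, §2]). At the point $e^x$, the algebra $\mathfrak t$ acts on $\Phi_f$ by $\partial-\rho$, and $f_ie_i$ acts by $-t_i(x)$. The other positive root vectors kill $\Phi_f$. So the Sugawara element of degree zero gives $\Delta-|\rho|^2-\sum|\alpha_i|^2t_i=-H-|\rho|^2$.

## 4. Affine geometric crystals

### 4.1. The variety $X_D$

Let $D=\{(r_p,L_p)\}$ be a finite family with $r_p\in\{1,\dots,n\}$ and distinct $L_p\in\mathbb R^\times$. Set

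$$\lambda=\sum_p\varpi_{r_p},\qquad \pi=\pi_\lambda,\qquad d=\prod_p(1-L_p/z)^{-\varpi_{r_p}}\in T(\mathbb R(z)).$$

Put $G_p=G(\mathbb C[[z-L_p]])$ and $\mathcal O=\prod_pG_p\,d\,G_p/G_p$. This is a smooth irreducible variety of dimension $\ell=2\rho(\lambda)$, defined over $\mathbb R$. We write $[g]$ for the point given by $g$.

For large $M$, the group $\mathcal G$ acts on $\mathcal O$ through the connected algebraic group
$$\Gamma=G\Bigl(\mathbb C[z]\big/\prod_p(z-L_p)^M\Bigr).$$
The Lie algebra of $\Gamma$ is generated by the images of the $f_i$, and also by those of the $e_i$. In particular, the subgroups $y_i(\mathbb C)$ generate $\Gamma$, and $U^-$ acts transitively on $\mathcal O$.

Since $\lambda$ is a sum of dominant coweights, conjugation by $d^{-1}$ maps $N^+(\mathbb C[z^{\pm1}])$ into itself. Likewise, $[d]$ is fixed by the Borel subgroup $TN^+$ of each $G_p$. So the orbit $N^-(\mathbb C[z^{\pm1}])[d]$ is open in $\mathcal O$.

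**Definition 4.1.** $X=X_D$ is the set of $g\in G(\mathbb C(z))$ such that:

1. $g$ is regular on $\mathbb C^\times\setminus\{L_p\}$, and $g\in G_p\,d\,G_p$ for each $p$;
2. the expansion of $g$ at $\infty$ lies in $\widehat B^-$;
3. the expansion of $g$ at $0$ is $v\pi$ with $v\in\widehat U^+$.

We define $\gamma,\gamma_i,\varepsilon_i$ from the expansion at $\infty$, and put
$$\eta_i(g)=\chi_i^+(v),\qquad F=\sum_{i\in I}\eta_i.$$

**Lemma 4.2.** *The map $g\mapsto[g]$ identifies $X$ with a Zariski open subset of $\mathcal O$. The Taylor coefficients of $g$ at $0$ and $\infty$ are regular functions on it.*

*Proof.* Write a point of $\mathcal O$ as $[\sigma d]$ with $\sigma\in U^-$. Since $\sigma d\in\widehat U^-$, the elements over this point satisfying (1) and (2) are the $\sigma d\beta$ with $\beta\in B^-$. Condition (3) can be met exactly when the expansion of $\sigma d$ at $0$ lies in $\widehat U^+\pi B^-$. This is the open Birkhoff cell of its component, and on it the factorization is unique and algebraic. ∎

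**Lemma 4.3.** *Let $g\in X$.*

1. *If $1+s\varepsilon_i\ne0$, then $x_i(s)[g]\in X$, and it is represented by $x_i(s)gx_i(-s')$. The function $\eta_i$ increases by $s$ and $\eta_{\pi(i)}$ decreases by $s'$, the two changes being added if $\pi(i)=i$. In particular, $F$ increases by $s-s'$.*
2. *If $c=1+s\eta_j\neq0$, then $y_j(s)[g]\in X$. With $j'=\pi^{-1}(j)$, the weight $\gamma$ is multiplied by $\alpha_{j'}^\vee(c)$, and $\varepsilon_i$ is unchanged for $i\neq j,j'$.*
3. *$X$ is stable under $T$.*

*Proof.* Part (1) follows from (2.3) and $\pi x_i(-s')=x_{\pi(i)}(-s')\pi$. For (2), the second identity of (2.1) shows that the representative is $y_j(s)\,g\,y_{j'}(-s/c)\,\alpha_{j'}^\vee(c)$. For (3), the representative of $t[g]$ is $tg\pi^{-1}t^{-1}\pi$. ∎

Thus $F$ is a decoration in the sense of [BK2].

### 4.2. The density

**Proposition 4.4.** *There is a nowhere vanishing regular section $\Omega$ of $K_X^{\otimes2}$ such that the density $\omega=|\Omega|^{1/2}$ on $X(\mathbb R)$ satisfies*

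$$x_i(s)^*\omega=|1+s\varepsilon_i|^{-1}\omega\qquad(i\in I). \tag{4.1}$$

*On a connected component of $X(\mathbb R)$, a smooth positive density satisfying (4.1) for small $s$ is unique up to a constant.*

*Proof.* Put $\mathfrak a_g=\mathrm{Ad}(g)\mathfrak a$. The tangent space at $[g]$ is $\mathfrak a/(\mathfrak a\cap\mathfrak a_g)$. The completions of $\mathfrak a$ and $\mathfrak a_g$ at $L_p$ are self-dual lattices. Hence the pairing $\sum_p\mathrm{Res}_{z=L_p}(\xi,\xi')\,dz/z$ identifies $\mathfrak a_g/(\mathfrak a\cap\mathfrak a_g)$ with the cotangent space.

Fix a large $k$. Let $A$ be the finite-dimensional space of $\xi\in\mathfrak a$ such that
$$z^k\xi\in\mathrm{Lie}\,\widehat B^+\ \text{ at }0,\qquad z^{-k}\xi\in\mathrm{Lie}\,\widehat B^-\ \text{ at }\infty.$$
The element $g$ preserves both conditions, so $\mathrm{Ad}(g)A$ is cut out of $\mathfrak a_g$ by the same conditions. For $k$ large, independently of $g$, the space $A$ maps onto the tangent space and $\mathrm{Ad}(g)A$ maps onto the cotangent space. Both maps have kernel $K=A\cap\mathrm{Ad}(g)A$.

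Choose a basis $\mathbf c$ of $K$. Choose $\ell$-tuples $\boldsymbol\xi,\boldsymbol\xi^*$ in $A$ such that $\boldsymbol\xi$ and $\mathrm{Ad}(g)\boldsymbol\xi^*$ give dual bases of the tangent and cotangent spaces. Put

$$\Omega(\xi_1\wedge\dots\wedge\xi_\ell)=\frac{\det(\boldsymbol\xi,\mathbf c)}{\det(\boldsymbol\xi^*,\mathrm{Ad}(g)^{-1}\mathbf c)},$$

where both determinants are taken in $A$. This does not depend on $\mathbf c$ or on the lifts, and it is quadratic in $\xi_1\wedge\dots\wedge\xi_\ell$. So it defines a nowhere vanishing regular section of $K_X^{\otimes2}$.

Fix $i$. Define $\Omega'$ in the same way from $A'=A\oplus\mathbb Cz^ke_i$. This amounts to replacing $\mathrm{Lie}\,\widehat B^-$ by the parahoric subalgebra $\mathrm{Lie}\,\widehat B^-+\mathbb Ce_i$. The elements $x_i(s)$ and $x_i(s')$ preserve $A'$ and have determinant $1$ on it. By Lemma 4.3(1), $\Omega'$ is therefore invariant under $x_i(s)$.

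To compare $\Omega'$ with $\Omega$, extend $\mathbf c$ by a vector $c'\equiv z^ke_i \pmod A$ in the new kernel. Expanding at $\infty$ gives $\mathrm{Ad}(g)^{-1}c'\equiv\gamma_i^{-1}z^ke_i \pmod A$. Hence $\Omega'=\gamma_i\Omega$. Since $x_i(s)$ multiplies $\gamma_i$ by $(1+s\varepsilon_i)^2$, we obtain (4.1).

The ratio of two solutions of (4.1) is killed by the vector fields $e_i$. These generate a Lie algebra spanning every tangent space, so the ratio is locally constant. ∎

### 4.3. The positive component

**Definition 4.5.** A connected component of $X(\mathbb R)$ is *positive* if all the $\eta_i$ are positive on it.

**Proposition 4.6.** *There is at most one positive component. On it, $\varepsilon_i>0$ and $\gamma_i>0$ for all $i\in I$.*

*Proof.* Let $C$ be positive. By Lemma 4.3, it is stable under $T_{>0}$ and under the monoid $S$ generated by the $y_j(s)$ with $s\ge0$.

Since $C$ is Zariski dense in $\mathcal O$, it contains a point $n_-[d]$ with $n_-\in N^-(\mathbb C[z^{\pm1}])$. We have $\rho^\vee(c)\,n_-[d]\to[d]$ as $c\to+\infty$. So the closure of $C$ in $\mathcal O(\mathbb R)$ contains $[d]$, and hence contains $S[d]$.

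The image of $S$ is Zariski dense in $\Gamma$, so $y[d]\in X$ for some $y\in S$. Since $C$ is closed in $X(\mathbb R)$, it contains $y[d]$. This point does not depend on $C$, which proves uniqueness.

Now let $g\in C$. On the interval $1+s\varepsilon_i>0$, the point $x_i(s)[g]$ stays in $C$. Therefore

$$F(g)+s-\frac{s}{\gamma_i(1+s\varepsilon_i)}>0 \tag{4.2}$$

on this interval. If $\varepsilon_i<0$, this fails as $s\to-\infty$.

Suppose that $\varepsilon_i(g)=0$. Then (4.2) holds for all real $s$, which forces $\gamma_i=1$. If $\pi(i)\neq i$, Lemma 4.3(1) gives $\eta_i+s>0$ for all real $s$, which is absurd. If $\pi(i)=i$, choose $j'$ adjacent to $i$ and put $j=\pi(j')$. For $s>0$, the point $y_j(s)[g]\in C$ has $\varepsilon_i=0$ and $\gamma_i\neq1$. This contradicts what we have just shown.

Thus $\varepsilon_i>0$. Letting $s$ decrease to $-1/\varepsilon_i$ in (4.2) gives $\gamma_i>0$. ∎

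When the positive component exists, we denote it by $X_{>0}$. As $G$ is adjoint, $\gamma$ maps it to $T_{>0}$.

## 5. The translation cell

In this section $D=\{(r,L)\}$, so that $\lambda=\varpi_r$. As in [KNO], write the translation in the form

$$z^{-\lambda}=\pi^{-1}w,\qquad w=s_{i_1}\cdots s_{i_\ell}\in W\ \text{ reduced},$$

and apply its cell to the extremal point:

$$y(a)=y_{i_1}(a_1)\cdots y_{i_\ell}(a_\ell),\qquad \Theta(a)=y(a)[d].$$

Put $\bar w=\bar s_{i_1}\cdots\bar s_{i_\ell}$ and $t_0=\pi^{-1}\bar wz^\lambda\in T(\mathbb R)$. Let $\sigma_r$ be the sign of $-\alpha_r(t_0)$.

**Theorem 5.1.** *Suppose that $\sigma_rL>0$. Then $\Theta$ is an open embedding of $(\mathbb C^\times)^\ell$ into $X$. The image of $\mathbb R_{>0}^\ell$ is a positive component, and $F$ is proper on it.*

We prove this in the next four subsections.

### 5.1. Two factorizations

The positive roots made negative by $w$ are the $\alpha+j\delta$, where $\alpha$ is a positive root of $\mathfrak g$ and $0\le j<\alpha(\lambda)$. Hence
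$$U(w):=U^+\cap\bar w^{-1}U^-\bar w\subset N^+(\mathbb C[z]).$$
The only simple root among them is $\alpha_r$, so $i_\ell=r$.

We also have $w\alpha_r=\alpha_{\pi(r)}-\delta$. If $j$ does not occur in the word, comparing coefficients of $\alpha_j$ gives $\delta_{jr}=\delta_{j,\pi(r)}-m_j$. Therefore

$$\text{every } j\neq\pi(r)\text{ occurs among } i_1,\dots,i_\ell. \tag{5.1}$$

Call an element *positive* if it equals $x_{i_\ell}(c_\ell)\cdots x_{i_1}(c_1)$ with all $c_j>0$.

**Lemma 5.2.** *For $a\in\mathbb R_{>0}^\ell$ we have*
$$y(a)=p\,\bar w\tau u=u'\bar w\tau\,p',$$
*where $p,p'$ are positive, $\tau\in T_{>0}$, $u\in U(w)$ and $u'\in U^+\cap\bar wU^-\bar w^{-1}$.*

*Proof.* Put $w_k=s_{i_{k+1}}\cdots s_{i_\ell}$. We show by descending induction on $k$ that
$$y(a)=x_{i_\ell}(c_\ell)\cdots x_{i_{k+1}}(c_{k+1})\;y_{i_1}(a_1')\cdots y_{i_k}(a_k')\;\bar w_k\tau_ku_k,$$
with positive parameters, $\tau_k\in T_{>0}$ and $u_k\in U(w_k)$.

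Apply (2.2) to $y_{i_k}(a'_k)$. Move its first factor to the left, using (2.1) and the commutativity of $x_i$ with $y_j$ for $i\ne j$. Move the resulting torus elements to the right. All parameters stay positive. The last factor of (2.2) passes through $\bar w_k\tau_k$ into the root subgroup of $w_k^{-1}\alpha_{i_k}$, which lies in $U(w_{k-1})$. This completes the induction.

The same procedure started from the left end gives the second factorization. The torus part of a Bruhat decomposition is unique, so the two elements $\tau$ agree. ∎

### 5.2. The decoration

For any $a\in(\mathbb C^\times)^\ell$, the Bruhat decomposition gives $y=y(a)=u_1\bar w\tau u$ with $u_1\in U^+$, $\tau\in T$ and $u\in U(w)$. The element $d^{-1}ud$ lies in $N^+(\mathbb C[z^{\pm1}])$, so we can factor it as

$$d^{-1}ud=n_+k^{-1},\qquad n_+\in N^+(\mathbb C[z]),\quad k\in N^+(\mathbb C[z^{-1}]),\quad k(\infty)=1.$$

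Then $ydk=u_1\bar w\tau\,d\,n_+$, and the left side lies in $\widehat U^-$ at $\infty$. At $0$ we have $d=(-z/L)^\lambda d_+$, where $d_+=(1-z/L)^{-\lambda}\in\widehat U^+$. Thus

$$ydk=u_1\,\pi t\,d_+n_+,\qquad t=t_0\tau(-L)^{-\lambda}.$$

It follows that $\Theta(a)\in X$, and that it is represented by

$$g=y\,d\,k\,t^{-1},\qquad \gamma(g)=t^{-1}. \tag{5.2}$$

The $\alpha_r$-entry of $d^{-1}ud$ is $\chi_r^+(u)(1-L/z)$, and its entries at the other simple roots of $\mathfrak g$ vanish. Hence $\chi_i^+(n_+)=\delta_{ir}\chi_r^+(u)$ for all $i\in I$. Since $\chi_i^+(d_+)=0$, we get

$$\eta_j(g)=\chi_j^+(u_1)+\delta_{j,\pi(r)}\,\alpha_r(t)\chi_r^+(u). \tag{5.3}$$

Now let $a\in\mathbb R_{>0}^\ell$, so that $u_1=p$. Put $\tilde p=\tau p'\tau^{-1}$, which is positive. By Lemma 5.2,

$$\tilde p=\bar w^{-1}(u'^{-1}p)\bar w\cdot\tau u\tau^{-1}. \tag{5.4}$$

The first factor lies in $U^+\cap\bar w^{-1}U^+\bar w$. As $w\alpha_r<0$, the function $\chi_r^+$ vanishes on it. So $\chi_r^+(\tilde p)=\alpha_r(\tau)\chi_r^+(u)$, and (5.3) becomes

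$$\eta_j(\Theta(a))=\chi_j^+(p)+\delta_{j,\pi(r)}\,C_L\,\chi_r^+(\tilde p),\qquad C_L=-\alpha_r(t_0)/L>0. \tag{5.5}$$

By (5.1), all the $\eta_j$ are positive on $\Theta(\mathbb R_{>0}^\ell)$.

### 5.3. Injectivity

Suppose that $\Theta(a)=\Theta(a')$. By (5.2), we have $y(a')=y(a)m$, where $m=dkk'^{-1}d^{-1}$ lies in $N^+(\mathbb C(z))\cap U^-$. Both $y(a)$ and $y(a')$ lie in $B^+\bar wB^+$. Hence

$$\tau um\in\bar w^{-1}B^+\bar wB^+\subset N^-(\mathbb C[z^{-1}])\,B^+.$$

Moreover, $B^+\subset N^-(\mathbb C[[z]])\,T(\mathbb C[[z]])\,N^+(\mathbb C[[z]])$. The uniqueness of the Gauss decomposition over $\mathbb C((z))$ now gives $um\in N^+(\mathbb C[[z]])$. So $m\in\widehat U^+\cap U^-=\{1\}$. Thus $y(a)=y(a')$, and $a=a'$ because the word is reduced.

An injective morphism between smooth complex varieties of the same dimension is an open embedding. This proves the first assertion of Theorem 5.1.

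### 5.4. Properness

Take a sequence in $\mathbb R_{>0}^\ell$ on which $F$ is bounded. By (5.5), the parameters of $p$ are bounded, and so is $\chi_r^+(\tilde p)$.

The element $u'$ is the coordinate of the flag $p\bar wB^+$ in its Schubert cell. It therefore depends polynomially on the parameters of $p$. For $i\neq r$ we have $\chi_i^+(u)=0$, so (5.4) shows that $\chi_i^+(\tilde p)$ is bounded too. The sum of the parameters of $\tilde p$ equals $\sum_i\chi_i^+(\tilde p)$, so these parameters are bounded.

Along a subsequence, $y(a)\tau^{-1}=u'\bar w\tilde p$ therefore converges coefficientwise to an element of $U^+\bar wU^+$. Evaluating at $z=\infty$ shows that $\tau$ converges in $T$. Hence $y(a)$ converges to an element of $B^+\bar wB^+$.

Since $\sum_ja_j=\sum_i\chi_i^-(y(a))$, we may assume that $a$ converges in $\mathbb R_{\ge0}^\ell$. No coordinate of the limit is zero, because a product of fewer than $\ell$ factors $y_i(\cdot)$ lies in a smaller Bruhat cell. Thus $F\circ\Theta$ is proper.

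Since $F$ is continuous on $X(\mathbb R)$, the set $\Theta(\mathbb R_{>0}^\ell)$ is closed in $X(\mathbb R)$. It is also open and connected. This completes the proof of Theorem 5.1. ∎

## 6. Baxter operators

### 6.1. The kernel

We identify $X_{>0}$ with $\mathbb R_{>0}^\ell$ by $\Theta$. Since $\Theta$ is an open embedding of a torus, regular functions and vector fields on $X$ have Laurent polynomial expressions in $a$. Units are monomials. So $\omega$ is a constant times a monomial, possibly with half-integer exponents, times $\prod da_j/a_j$.

Likewise, $\log\gamma$ is an affine function of $\log a$. It maps onto $\mathfrak t$, because (2.3) moves it in every direction $\alpha_i^\vee$.

We use Łojasiewicz's inequality ([BCR, §2.6]) in the following form. A positive, continuous, proper semialgebraic function on $\mathbb R_{>0}^m$ is at least $Ce^{\nu|\log a|}$ for some $C,\nu>0$. In particular,

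$$F\geq Ce^{\nu|\log a|}. \tag{6.1}$$

We define $Q_r(\zeta)$ by (1.2), taking $L=\sigma_r$. By (6.1) and $\varepsilon_i>0$, the integral converges, is holomorphic in $\zeta$, and may be differentiated under the integral sign. It preserves $\mathcal A$.

*Proof of Theorem 1.1(1).* Suppose that all $\kappa_i>0$, and put $V=F+\sum t_i(x)\varepsilon_i$. If $V$ is bounded, then $a$ stays in a compact set, on which the $\varepsilon_i$ are bounded below by a positive constant. Then all $t_i(x)$ are bounded above. As $\sum m_i\alpha_i(x)=0$, the point $x$ is bounded.

So $V$ is proper. It is semialgebraic in $a$ and the $e^{\alpha_i(x)}$, and hence $V\ge Ce^{\nu(|x|+|\log a|)}$. The real part of $\zeta F+\zeta^{-1}\sum t_i\varepsilon_i$ is at least a positive multiple of $V$. The kernel at $(x,x')$ is obtained by integrating over the affine subspace $\log\gamma=x'-x$ in the coordinates $\log a$. This gives positivity and the stated bounds. An operator with a Schwartz kernel is of trace class. ∎

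For $L$ with $\sigma_rL>0$, let $Q_{r,L}$ be the operator (1.2) formed from $X_{\{(r,L)\}}$ with $\zeta=1$.

**Lemma 6.1.** *For $\zeta>0$, the operator $Q_r(\zeta)$ is a positive multiple of $Q_{r,L}$ with $L=\sigma_r\zeta^{-h}$.*

*Proof.* Consider the automorphism $g(z)\mapsto\rho^\vee(\zeta)g(\zeta^hz)\rho^\vee(\zeta)^{-1}$. It multiplies every $e_i$ by $\zeta$ and every $f_i$ by $\zeta^{-1}$. It fixes $T$, and it fixes $\pi$ by the uniqueness in §2.1. So it maps the variety at $\sigma_r$ to the one at $L$. It multiplies $\eta_i$ by $\zeta$ and $\varepsilon_i$ by $\zeta^{-1}$, and preserves $\gamma$. It matches the positive components by Proposition 4.6, and the densities up to a constant by Proposition 4.4. ∎

By analytic continuation, it is enough to prove (2) and (3) for the operators $Q_{r,L}$.

### 6.2. Commutation with the Hamiltonians

For $\Phi\in\mathcal M$, set

$$(\mathbf Q\Phi)(b)=\int_{X_{>0}}\Phi(bg)\,e^{-F(g)}\,\omega,$$

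where $g$ is expanded at $\infty$. For $b=ue^x$, the function $\Phi(bg)$ is a finite sum of terms

$$P(u)\,e^{-\sum\kappa_i\chi_i^-(u)}\,e^{\beta(x)}R(g)\,e^{-\sum t_i(x)\varepsilon_i(g)}\,f(x+\log\gamma(g)).$$

Here $\beta$ is linear and $R$ is regular on $X$. By (6.1), $\mathbf Q$ preserves $\mathcal M$. On the functions $\Phi_f$ it acts as $Q_{r,L}$.

**Proposition 6.2.** *$\mathbf Q$ commutes with the action of the affine Lie algebra on $\mathcal M$.*

*Proof.* For $e_i$ and $\alpha_i^\vee$ this is clear, since they act by left translations. For $f_i$, write

$$x_i(s)b=b^{(s)}x_i(s'),\qquad x_i(s')g=g'x_i(s'').$$

Then $(bg)^{(s)}=b^{(s)}g'$. By Lemma 4.3, $g'$ represents $x_i(s')[g]$, and $F(g')=F(g)+s'-s''$. Using (2.4) and (4.1), we obtain an identity of densities in the variable $g$, valid for small $s$ on any compact set:

$$\frac{e^{s''}\,\Phi((bg)^{(s)})}{1+s\varepsilon_i(bg)}\,e^{-F(g)}\omega
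=\frac{e^{s'}}{1+s\varepsilon_i(b)}\;x_i(s')^*\Bigl(\Phi(b^{(s)}g)\,e^{-F(g)}\omega\Bigr).$$

Differentiate at $s=0$ and integrate over $X_{>0}$. The left side gives $(\mathbf Qf_i\Phi)(b)$. The right side gives

$$(f_i\mathbf Q\Phi)(b)+\gamma_i(b)^{-1}\int_{X_{>0}}\mathrm{Lie}_{e_i}\bigl(\Phi(bg)e^{-F(g)}\omega\bigr).$$

In the coordinates $\log a$, the last integrand is the divergence of a vector field. By (6.1), this field and its derivatives decay faster than any exponential. So the integral vanishes. ∎

On any given vector of $\mathcal M$, an element of $\mathcal Z$ acts as a finite sum of products of elements of the Lie algebra. Hence $\mathbf Q$ commutes with $\mathcal Z$. Restricting to the $\Phi_f$, we have proved Theorem 1.1(2).

### 6.3. Commutativity

Let $D_1=\{(r,L)\}$ and $D_2=\{(r',L')\}$ be as in Theorem 5.1, with $L\neq L'$. Put $D=D_1\cup D_2$, and write $Q_1=Q_{r,L}$ and $Q_2=Q_{r',L'}$.

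**Lemma 6.3.** *Multiplication of loops is a diffeomorphism of $X_{D_1,>0}\times X_{D_2,>0}$ onto a positive component of $X_D(\mathbb R)$. It sends $\omega_1\times\omega_2$ to a constant multiple of $\omega$.*

*Proof.* By Definition 4.1, we have $g_1g_2\in X_D$. With $\pi_1=\pi_{\varpi_r}$,

$$\eta_i(g_1g_2)=\eta_i(g_1)+\eta_{\pi_1^{-1}(i)}(g_2),\qquad F(g_1g_2)=F(g_1)+F(g_2).$$

The component of $[g_1g_2]$ at $L$ is $[g_1]$. So multiplication is injective, and it is an open embedding because the dimensions agree. The image of the product of the positive parts is open and connected. It is closed because $F$ is proper on it, and all $\eta_i$ are positive on it.

In these coordinates, $x_i(s)$ acts on the first factor by $x_i(s)$ and on the second by $x_i(s')$, where $s'$ depends only on $g_1$. By (2.4), the density $\omega_1\times\omega_2$ satisfies (4.1). Now apply the uniqueness in Proposition 4.4. ∎

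We have $t_i(x+\log\gamma(g_1))=t_i(x)/\gamma_i(g_1)$. By (2.4) and Lemma 6.3, it follows that

$$(Q_1Q_2f)(x)=C_{12}\int_{X_{D,>0}}\exp\Bigl(-F-\sum_it_i(x)\varepsilon_i\Bigr)f(x+\log\gamma)\,\omega,$$

where $C_{12}>0$ does not depend on the $\kappa_i$. By Proposition 4.6, the product in the opposite order gives the *same* component of $X_D(\mathbb R)$. So $Q_2Q_1$ is given by the same integral, with a constant $C_{21}$.

Take all $\kappa_i=0$ and $f=1$. Both products then equal $\int e^{-F}\omega_1\cdot\int e^{-F}\omega_2$, so $C_{12}=C_{21}$. The case $L=L'$ follows by continuity. We have proved Theorem 1.1(3).

### 6.4. Large spectral parameter

Put $Z(\zeta)=\int e^{-\zeta F}\omega$ and $\xi=\log\gamma$. Let $\langle\cdot\rangle$ denote the average against $e^{-\zeta F}\omega/Z(\zeta)$.

By Lemma 4.3, (2.3) and (4.1), the vector field $e_i$ satisfies
$$e_iF=1-e^{-\alpha_i(\xi)},\qquad e_i\xi=\varepsilon_i\alpha_i^\vee,\qquad \mathrm{Lie}_{e_i}\omega=-\varepsilon_i\omega.$$
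In particular, $\xi=0$ on the compact set where $F$ is minimal. By (6.1), the complement of any neighborhood of this set contributes exponentially little to all the averages below. Integration by parts gives, for polynomials $\phi$,

$$\zeta\bigl\langle(1-e^{-\alpha_i(\xi)})\phi(\xi)\bigr\rangle=\bigl\langle\varepsilon_i\,(\partial_{\alpha_i^\vee}\phi-\phi)(\xi)\bigr\rangle. \tag{6.2}$$

Taking $\phi=\alpha_i$ shows that $\langle|\xi|^2\rangle=O(\zeta^{-1})$. Hence $\langle|\xi|^3\rangle=o(\zeta^{-1})$. Taking $\phi=\alpha_j$ then gives

$$\zeta\langle\alpha_i(\xi)\alpha_j(\xi)\rangle=\langle\varepsilon_i\rangle\,\alpha_j(\alpha_i^\vee)+o(1).$$

The left side is symmetric in $i$ and $j$, and the Dynkin diagram is connected. Therefore

$$\langle\varepsilon_i\rangle=c(\zeta)|\alpha_i|^2+o(1),\qquad \zeta\langle\alpha_i(\xi)\alpha_j(\xi)\rangle=2c(\zeta)(\alpha_i,\alpha_j)+o(1),$$

where $c(\zeta)=\langle\varepsilon_0\rangle/|\alpha_0|^2$. For large $\zeta$, this lies between two positive constants. Finally, $\phi=1$ in (6.2) gives
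$$\zeta\langle\alpha_i(\xi)\rangle=\tfrac12\zeta\langle\alpha_i(\xi)^2\rangle-\langle\varepsilon_i\rangle+o(1)=o(1).$$

Taylor's formula now yields

$$\frac{Q_r(\zeta)f}{Z(\zeta)}=\bigl\langle e^{-\zeta^{-1}\sum t_i\varepsilon_i}f(x+\xi)\bigr\rangle
=f+\frac{c(\zeta)}{\zeta}\Bigl(\Delta f-\sum_i|\alpha_i|^2t_if\Bigr)+o(\zeta^{-1}).$$

This is (4), and the proof of Theorem 1.1 is complete. ∎

## 7. Examples

### 7.1. $A_n^{(1)}$

Take $G=PGL_{n+1}$ and $r=1$, with indices modulo $n+1$. Up to a right factor in $T$, the elements of $X_{>0}$ are the matrices $1+\sum_{i\in I}a_if_i$ with $a_i>0$ and $\prod a_i=1$. We have

$$\varepsilon_i=a_i,\qquad \eta_i=a_i^{-1},\qquad \gamma=\mathrm{diag}(a_1,\dots,a_{n+1})^{-1}.$$

The Haar measure on $\{\prod a_i=1\}$ satisfies (4.1), so it is a multiple of $\omega$. On $\sum x_i=\sum x_i'=0$, the kernel of $Q_1(\zeta)$ is therefore a multiple of

$$\exp\Bigl(-\sum_i\bigl(\zeta e^{x_i'-x_i}+\zeta^{-1}\kappa_ie^{x_{i+1}-x_i'}\bigr)\Bigr).$$

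This is the kernel of [PG], with $\log\zeta$ in the role of the relative centre of mass.

### 7.2. Exceptional types

The kernel of $Q_r(\zeta)$ is an integral of dimension $\ell-n$, where $\ell=2\rho(\varpi_r)$. The smallest values of $\ell$ for $G_2,F_4,E_6,E_7,E_8$ are $6,16,16,27,58$. In every case the integrand is computed from a reduced word of the translation by (5.2) and Proposition 4.4.

### 7.3. Open chains

Let $\kappa_0=0$, and let $\mu$ be real and strictly dominant. By [BO, Corollary 2.3], there is a unique solution $\Psi_\mu$ of $H\Psi=-|\mu|^2\Psi$ such that $e^{-\mu(x)}\Psi(x)$ is bounded and tends to $1$ as $\alpha_1(x),\dots,\alpha_n(x)\to+\infty$. It is the class-one Whittaker function, and it lies in $\mathcal A$ by elliptic estimates.

**Corollary 7.1.** *For every $\mathfrak g$ and every $r$,*

$$Q_r(\zeta)\Psi_\mu=\Bigl(\int_{X_{>0}}e^{-\zeta F}\gamma^\mu\,\omega\Bigr)\Psi_\mu.$$

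*Proof.* The arguments of §6.2 apply when $\kappa_0=0$, so $Q_r(\zeta)\Psi_\mu$ solves the same equation. By (1.2) and dominated convergence, $e^{-\mu(x)}Q_r(\zeta)\Psi_\mu$ is bounded and tends to the displayed integral. The uniqueness of $\Psi_\mu$ gives the result. ∎
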